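\documentclass[onecolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\tw}{\tilde\omega}
\newcommand{\tH}{\tilde H}

\title{Scalar field representation of Brans-Dicke cosmologies: exact potentials, global attractors and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Brans-Dicke cosmology, the power law solutions for a fluid with $p=\alpha\rho$ can be reproduced by a scalar field with a power law potential. We strengthen this correspondence in three ways. First, we give potentials that reproduce the general flat solutions at all times. Second, we prove that for every decreasing potential with logarithmic slope bounded away from zero and tending to $-m<0$, all expanding flat solutions converge to the fluid solution with one explicit value $\alpha(m,\omega)$. This holds for $\omega\geq-4/3$, and the bound is sharp. Third, we determine, apart from a few marginal curves, the exact region of the $(\alpha,\omega)$ plane where the field representation is linearly stable, uniformly in the wavelength. For $\omega>0$ it contains the negative pressures $-1<\alpha<0$. It contains no solution with $\omega<-3/2$ and no accelerated dust solution.
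\end{abstract}

\section{Introduction}

Dark matter and dark energy are known only through their gravitational effects, and they are modeled either as fluids or as self-interacting scalar fields. The two descriptions can be made to share a homogeneous solution, but they need not agree on what happens near it. An adiabatic fluid with negative pressure has an imaginary sound velocity, and its short waves grow at a rate proportional to the wavenumber \cite{jerome}. A canonical field has no such gradient instability. For General Relativity (GR) the comparison was carried out in Ref.~\cite{Tomi}.

Alves, Fabris and Guimar\~aes \cite{afg} took up the question in the Brans-Dicke (BD) theory \cite{bd}. They showed that the Nariai solutions \cite{nariai}, which are the power law limits of the general solutions of Gurevich, Finkelstein and Ruban \cite{gurevich}, are reproduced by a power law potential, and they listed the accelerated scenarios. Their construction covers only this limit, and it matches one trajectory of the field theory to one trajectory of the fluid. They left the perturbations open, with the suggestion that solutions which are unstable for the fluid may be stable for the field.

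Particular solutions of the BD theory with a second scalar field were obtained in Refs.~\cite{bp,mc,pal,mtlp}. The stability test of Ref.~\cite{mtlp} perturbs the second field on a fixed homogeneous background. In the Einstein frame (EF) the model becomes a two-field system with a hyperbolic field space, for which more is known. Slow-roll perturbations and some scaling solutions were studied in Refs.~\cite{gw,dfb}, local stability criteria for homogeneous scaling solutions in Ref.~\cite{crs}, and late time bounds for exponential potentials in Ref.~\cite{stt}. The closest work is that of Grimm, van de Heisteeg and Revello \cite{ghr} (see also Ref.~\cite{rev}), who classified the late time trajectories for potentials that are polynomial in the second field. The two auxiliary quantities of our section 3 have counterparts in their analysis. The potentials needed here are singular and not polynomial, and we allow them to be arbitrary functions subject only to conditions on the slope.

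Our main result is that the correspondence of Ref.~\cite{afg} holds asymptotically for all expanding initial data and for this whole class of potentials. The equation of state is then selected by the dynamics, and it depends on the potential only through its asymptotic slope. We also settle the stability question at linear order and for all wavelengths. The suggestion of Ref.~\cite{afg} proves correct in an explicit region of parameters, which excludes several of the scenarios listed there.

Section 2 gives the exact potentials in the Jordan frame (JF). Section 3 passes to the EF and contains the global convergence proof. The perturbations are treated in section 4, and the results are applied to specific scenarios in section 5. Section 6 contains the conclusions.

\section{Basic equations of the Brans-Dicke theory}

We use the signature $(-+++)$ and absorb the factor $8\pi$ in $\rho$ and $p$. The Lagrangian with a scalar source is
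\begin{equation}
\label{lag}
{\cal L}=\sqrt{-g}\Big\{\Phi R-\omega\frac{\Phi_{;\mu}\Phi^{;\mu}}{\Phi}-\epsilon\,\phi_{;\mu}\phi^{;\mu}-2V(\phi)\Big\},
\end{equation}
with $\Phi>0$, $\epsilon=\pm1$ and $\tw=\omega+3/2\neq0$. For a flat FLRW metric with scale factor $a(t)$ and $H=\dot a/a$,
\begin{equation}
\label{jf}
3H^2=\frac{\rho}{\Phi}+\frac{\omega}{2}\frac{\dot\Phi^2}{\Phi^2}-3H\frac{\dot\Phi}{\Phi},\qquad
\ddot\Phi+3H\dot\Phi=\frac{\rho-3p}{2\tw},\qquad
\dot\rho+3H(\rho+p)=0 .
\end{equation}
For the field, $\rho=\epsilon\dot\phi^2/2+V$ and $p=\epsilon\dot\phi^2/2-V$. For the fluid, $p=\alpha\rho$ and $\rho=\rho_0a^{-3(1+\alpha)}$. We take $\alpha\neq\pm1$, so that neither the kinetic nor the potential term vanishes, and define
\begin{equation}
q=1-3\alpha,\qquad \beta=1+\omega(1-\alpha),\qquad D=4-6\alpha+3\omega(1-\alpha)^2 .
\end{equation}
We assume $D\neq0$. These constants satisfy
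\begin{equation}
\label{ids}
2\beta=2\tw(1-\alpha)-q,\qquad 2D=6\tw(1-\alpha)^2-q^2,\qquad D=3(1-\alpha)\beta+q .
\end{equation}

\subsection{Jordan frame: solutions for a fluid}

The Nariai solution is $a\propto|t|^{\bar r}$, $\Phi\propto|t|^{\bar s}$, with
\begin{equation}
\label{nariai}
\bar r=\frac{2\beta}{4+3\omega(1-\alpha^2)},\qquad \bar s=\frac{2q}{4+3\omega(1-\alpha^2)} .
\end{equation}
It becomes exponential in $t$ if the denominator vanishes. The other solutions with $\rho>0$ are those of Ref.~\cite{gurevich}. In terms of the time $\chi$ defined by $\dot\chi^2=|D/\tw|\,\rho/(4\Phi)$, they read
\begin{equation}
\label{gur}
a=a_0f^{2\beta/D}e^{-\sigma\zeta/3},\qquad \Phi=\Phi_0f^{2q/D}e^{(1-\alpha)\sigma\zeta},\qquad \sigma=\pm\frac{2\sqrt{6|\tw|}}{D},
\end{equation}
where
\begin{equation}
(f,\zeta)=\begin{cases}(\sinh\chi,\ \ln\tanh(\chi/2)),&\tw>0,\ D>0,\\ (\sin\chi,\ \ln\tan(\chi/2)),&\tw>0,\ D<0,\\ (\cosh\chi,\ \arctan\sinh\chi),&\tw<0.\end{cases}
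\end{equation}
To check this form, put $x=\ln\Phi$ and $N=\ln(a\sqrt\Phi)$. By (\ref{ids}), $a^{3(1-\alpha)}\Phi\propto f^2$, and the first two equations in (\ref{jf}) become
\begin{equation}
3N_\chi^2-\frac{\tw}{2}x_\chi^2=4\Big|\frac{\tw}{D}\Big|,\qquad (fx_\chi)_\chi=\frac{2q\,{\rm sgn}\,\tw}{|D|}\,f .
\end{equation}
Both follow from (\ref{gur}) and $\zeta_\chi=1/f$.

\subsection{Jordan frame: scalar field representation}

For the Nariai solution, the potential found in Ref.~\cite{afg} is
\begin{equation}
\label{pl}
V\propto|\phi|^{-m},\qquad m=\frac{6(1+\alpha)\beta}{q},
\end{equation}
with an exponential in its place if $\alpha=1/3$.

The same reconstruction, which is standard in GR \cite{em}, can be applied to (\ref{gur}). We impose $\epsilon\dot\phi^2=(1+\alpha)\rho$ and $V=(1-\alpha)\rho/2$. Since $\dot\phi\neq0$, these relations define $V$ as an analytic function of $\phi$, and the conservation law is equivalent to the Klein-Gordon equation. This gives the following.

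\medskip\noindent\textbf{Result 1.} \emph{Each solution (\ref{gur}) is reproduced at all times by the field with $\epsilon={\rm sgn}(1+\alpha)$ and}
\begin{equation}
\label{exact}
\phi=2\sqrt{|(1+\alpha)\tw/D|}\int\sqrt{\Phi}\,d\chi,\qquad V=\tfrac12(1-\alpha)\rho_0\,a^{-3(1+\alpha)} .
\end{equation}

Consider now $\omega>0$ and $-1<\alpha<1/3$, for which $q$, $\beta$ and $D$ are positive. With $T=\tanh^2(\chi/2)$, the integral is an incomplete beta function:
\begin{equation}
\label{beta}
\phi=\phi_1\,{\rm B}_T\Big(\frac{d_\sigma}{2},-\frac qD\Big),\qquad V=V_1\,T^{-3(1+\alpha)a_\sigma}(1-T)^{6(1+\alpha)\beta/D}.
\end{equation}
Here $\phi_1,V_1>0$, $a_\sigma=\beta/D-\sigma/6$ and $d_\sigma=1+q/D+(1-\alpha)\sigma/2$.

Both exponents are positive for either sign of $\sigma$. For $a_\sigma$ this follows from $9\beta^2-6\tw=3\omega D$. For $d_\sigma$, put $w=(1-\alpha)\sqrt{6\tw}>q+2$. Then $Dd_\sigma=D+q\pm w$, and $2(D+q-w)=(w-q)(w+q-2)>0$.

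Hence $\phi$ covers $(0,\infty)$, and the slope
\begin{equation}
\mu(\phi)=-\phi V_\phi/V
\end{equation}
is positive, with limits
\begin{equation}
\label{slopes}
\mu(0^+)=\frac{6(1+\alpha)a_\sigma}{d_\sigma},\qquad \mu(\infty)=m .
\end{equation}
The exact potential therefore interpolates between two inverse powers, and (\ref{pl}) is its tail.

\section{Conformal transformation and solutions in the Einstein frame}

We transform the Lagrangian (\ref{lag}) itself, with $\tilde g_{\mu\nu}=\Phi g_{\mu\nu}$, so that the two frames describe the same theory:
\begin{equation}
\label{ef}
{\cal L}=\sqrt{-\tilde g}\big\{\tilde R-\tw\,x_{;\mu}x^{;\mu}-\epsilon e^{-x}\phi_{;\mu}\phi^{;\mu}-2U\big\},\qquad U=e^{-2x}V(\phi).
\end{equation}
Ref.~\cite{afg} also assigns an exponential potential to the fluid after the transformation. That is a different model, which we do not consider.

The EF scale factor is $b=e^N$, its Hubble function is $\tH$, and a prime denotes $d/dN$. We introduce
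\begin{equation}
u=x',\qquad y=\epsilon\frac{\phi'^2}{\Phi},\qquad v=\frac{U}{\tH^2}.
\end{equation}
The equations of motion are
\begin{align}
v&=3-\tfrac12(\tw u^2+y),& \tH'&=(v-3)\tH,\label{con}\\
\tw u'&=v(2-\tw u)-\tfrac12y,& \phi''&=(u-v)\phi'-\epsilon v\Phi V_\phi/V .\label{eom}
\end{align}
The JF quantities are recovered from
\begin{equation}
\label{back}
dN=\sqrt\Phi\,\tH\,dt,\qquad H=\sqrt\Phi\,\tH\,(1-u/2).
\end{equation}

\subsection{Fluid representation}

The relation $p=\alpha\rho$ means $y=2v(1+\alpha)/(1-\alpha)$. The system then reduces to
\begin{equation}
\label{fluid}
u'=-v(u-u_*),\qquad v=\tfrac14(1-\alpha)(6-\tw u^2),
\end{equation}
whose dynamics is well known \cite{hw}. The Nariai solution is the fixed point
\begin{equation}
\label{fix}
u_*=\frac{q}{\tw(1-\alpha)},\qquad v_*=\frac{D}{2\tw(1-\alpha)},\qquad y_*=\frac{(1+\alpha)D}{\tw(1-\alpha)^2}.
\end{equation}

\subsection{Scalar field representation: the global attractor}

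With a given potential, the ratio $p/\rho$ is a dynamical variable and can start at any value. We now determine its fate.

\medskip\noindent\textbf{Result 2.} \emph{Let $\epsilon=1$ and $\omega>-3/2$. Let $V>0$ be of class $C^2$ on $(0,\infty)$, with}
\begin{equation}
\label{hyp}
\inf\mu>0,\qquad \lim_{\phi\to\infty}\mu(\phi)=m<\infty .
\end{equation}
\emph{There is exactly one $\alpha\in(-1,1/3)$ such that}
\begin{equation}
\label{sel}
m(1-3\alpha)=6(1+\alpha)\,[1+\omega(1-\alpha)] .
\end{equation}
\begin{itemize}
\item[(a)] \emph{If $\omega\geq-4/3$, every flat FLRW solution with initial $\tH>0$ exists for all future $t$ and satisfies}
\begin{equation}
\label{lim}
p/\rho\to\alpha,\qquad tH\to\bar r,\qquad t\dot\Phi/\Phi\to\bar s ,
\end{equation}
\emph{with $\bar r$ and $\bar s$ given by (\ref{nariai}).}
\item[(b)] \emph{If $\omega<-4/3$, the same is true of every such solution that has $\dot\phi>0$ at some time. For each of these potentials there are also solutions with $\tH>0$ for which (\ref{lim}) fails.}
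\end{itemize}

For $\omega\geq0$, Eq.~(\ref{con}) gives $|u|<2$, so that $\tH>0$ is equivalent to $H>0$. The hypotheses (\ref{hyp}) hold for all inverse powers and, by (\ref{slopes}), for the exact potentials (\ref{beta}). The proof takes six steps. In it, $c$ denotes various positive constants and $u_0=\sqrt{6/\tw}$.

\paragraph{Step 1: the field runs to infinity.}
Start at $N=0$. By (\ref{con}), $0<v\leq3$ and $\tH$ does not increase. Thus
\begin{equation}
\label{apriori}
|u|\leq u_0,\qquad |\phi'|\leq\sqrt{6\Phi},\qquad V\leq3\tH(0)^2\Phi^2 .
\end{equation}
By (\ref{hyp}), $V$ is decreasing and diverges at $\phi=0$. So $\phi$ stays in a compact subset of $(0,\infty)$ on bounded intervals of $N$, and the solution exists for all $N\geq0$. The quantities $P=b^3\tH$ and $\Pi=P\phi'/\Phi$ are increasing, since
\begin{equation}
\label{mono}
P'=vP=\frac{Ve^{6N-2x}}{P},\qquad \Pi'=\frac{\mu}{\phi}P' .
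\end{equation}

Let $\omega\geq-4/3$, which means $u_0\leq6$, and suppose that $\Pi\leq0$ for all $N$. Then $\phi\leq\phi(0)$, so $V\geq c$ and $\Pi'\geq cP'$. It follows that $P$ is bounded and that
\begin{equation}
-\Pi(N)\geq\Pi(N+1)-\Pi(N)\geq c\int_N^{N+1}e^{6n-2x(n)}dn\geq c\,e^{6N-2x(N)} .
\end{equation}
Therefore $-\phi'=-e^x\Pi/P\geq ce^{6N-x}\geq ce^{(6-u_0)N}\geq c$. This contradicts $\phi>0$. Hence $\Pi>0$ from some time on. In case (b) this is the hypothesis, and Steps 1 to 5 make no further use of the bound on $\omega$.

Now $\phi$ increases. If it were bounded, we would have $\Pi'\geq cP'$, and hence $\Pi/P\geq c$. Also $V\geq c$, and hence $\Phi\geq c$ by (\ref{apriori}). Then $\phi'=\Phi\Pi/P\geq c$, a contradiction. So $\phi\to\infty$ and $\mu\to m$.

If $P$ were bounded, $\int v\,dN$ would converge. So would $\int y\,dN$, by (\ref{eom}) and the bound on $u$. But $\phi'=yP/\Pi$, so $\phi$ would be bounded. Hence $\int v\,dN=\infty$.

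\paragraph{Step 2: reduction to a compact planar system.}
Put $z=\phi\phi'/\Phi>0$, $I=\tw u+z/2$ and $\kappa=2+m/2$. From (\ref{con}) and (\ref{eom}),
\begin{align}
z'&=y+v(\mu-z),& y'&=y\,[u+2v(\mu/z-1)],\label{zy}\\
I'&=v(2+\mu/2-I),& v'&=v\,[\tw u^2+y-2u-\mu y/z].\label{Iv}
\end{align}
Because $\int v\,dN=\infty$ and $y\geq0$, the two equations on the left give
\begin{equation}
I\to\kappa,\qquad \liminf z\geq m,\qquad\text{and so}\qquad \limsup\tw u\leq2 .
\end{equation}
The point $X=(u,y)$ thus approaches the compact set
\begin{equation}
{\cal R}=\{\,y\geq0,\quad \tw u^2+y\leq6,\quad \tw u\leq2\,\}.
\end{equation}
We call \emph{limit system} the equations for $u$ and $y$ with $\mu=m$, $z=2(\kappa-\tw u)$ and $v$ given by (\ref{con}). It is smooth near ${\cal R}$, since $z\geq m$ on ${\cal R}$, and its solutions obey all of (\ref{zy}) and (\ref{Iv}). It leaves ${\cal R}$ forward invariant: the curves $y=0$ and $v=0$ are invariant, and $u'\leq0$ at $\tw u=2$. The true $X(N)$ satisfies the limit system up to an error that tends to zero.

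\paragraph{Step 3: an almost monotonic function.}
Define
\begin{equation}
\Delta=\tw y+\frac{z^2}{4},\qquad Z=\frac{v\,y^2z^m}{\Delta^\kappa},\qquad \Xi=\frac{\tw\,(y-uz/2)^2}{\Delta}\geq0 .
\end{equation}
For an exactly homogeneous potential $U$, the equation for $I$ and the identity below correspond to Eqs.~(3.7) and (3.11) of Ref.~\cite{ghr}. From (\ref{zy}), $\Delta'=yI+2v(\mu/z-1)\Delta$. In $(\ln Z)'$ the terms containing $v(\mu/z-1)$ cancel, because $m+4=2\kappa$. What remains is $\tw u^2+y-\kappa Iy/\Delta+(m-\mu)y/z$. Using $(\tw u^2+y)\Delta-yI^2=\tw(y-uz/2)^2$, we obtain
\begin{equation}
\label{Z}
(\ln Z)'=\Xi+y\Big[\frac{I(I-\kappa)}{\Delta}+\frac{m-\mu}{z}\Big].
\end{equation}
The bracket vanishes in the limit system and tends to zero along the true solution. The functions $Z$ and $\Xi$ are continuous on all of ${\cal R}$, including the boundary curves on which $Z=0$.

\paragraph{Step 4: the orbits on which $\Xi$ vanishes.}
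Suppose that $y=uz/2$ on an arc of an orbit of the limit system in ${\cal R}$. If $y=0$, then $u=0$ on the arc, which is incompatible with $\tw u'=6$. So $y>0$ and $u>0$.

By (\ref{zy}), $y'/y=2z'/z$ on the arc. Differentiating $y=uz/2$ then gives $u'/u=z'/z$. But $z'=-2\tw u'$, so $u'=0$ and the arc is a fixed point. With $j=\tw u$, it satisfies
\begin{equation}
\label{fp}
y=2v(2-j),\qquad \tw y=j(\kappa-j),\qquad 2v=6-\kappa u .
\end{equation}
The first relation forces $0<j<2$. Eliminating $y$ and $v$ gives
\begin{equation}
\label{quad}
(\kappa+1)j^2-3(\kappa+2\tw)j+12\tw=0 .
\end{equation}
The left side equals $12\tw>0$ at $j=0$ and $-m<0$ at $j=2$, so exactly one root lies in $(0,2)$. The substitution $j=(1-3\alpha)/(1-\alpha)$ maps this interval onto $-1<\alpha<1/3$. It turns (\ref{quad}) into (\ref{sel}), and the first relation in (\ref{fp}) into $p=\alpha\rho$. The only possible arc is therefore the Nariai point $X_*=(u_*,y_*)$.

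The function $Z$ has a positive maximum $Z_*$ on ${\cal R}$. By (\ref{Z}), $\Xi$ vanishes on the forward orbit of any maximizer. Hence $X_*$ is the unique maximizer.

\paragraph{Step 5: convergence.}
For $X\in{\cal R}$, let $G(X)$ be the integral of $\Xi$ over a unit interval of $N$ along the limit orbit that starts at $X$. The function $G$ is continuous, and by Step 4 it is positive except at $X_*$. Let $\hat X(N)$ be the point of ${\cal R}$ nearest to $X(N)$. Continuous dependence of solutions on the equation, together with (\ref{Z}), gives
\begin{equation}
\ln Z(N+1)-\ln Z(N)=G(\hat X(N))+o(1),\qquad Z(N)=Z(\hat X(N))+o(1).
\end{equation}
Fix a small $\delta>0$. On the compact part of ${\cal R}$ where $Z\leq Z_*-\delta/2$, the function $G$ has a positive minimum. So, for large $N$, $\ln Z$ gains at least a fixed positive amount in any unit step that begins with $Z\leq Z_*-\delta$. By (\ref{Z}), it never loses more than $o(1)$ in an interval of length at most one. Since $Z>0$ on the true solution, $Z$ eventually exceeds $Z_*-\delta$ and thereafter remains above $Z_*-2\delta$. Thus $Z\to Z_*$ and $X\to X_*$, which proves $p/\rho\to\alpha$.

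Finally, (\ref{con}) and (\ref{fp}) give $[\ln(\sqrt\Phi\tH)]'\to-(\kappa-1)u_*/2<0$. By (\ref{back}), $t\to\infty$ and $t\sqrt\Phi\tH\to2/[(\kappa-1)u_*]$. Hence $t\dot\Phi/\Phi\to4/(m+2)=\bar s$ and $tH\to\bar s\beta/q=\bar r$.

\paragraph{Step 6: the exceptional solutions.}
Let $\omega<-4/3$, so that $u_0>6$. Use the variables $\phi$, $\phi'$, $s=1/\Phi$ and $\Gamma=v\Phi$, with $u=[(6-2s\Gamma-s\phi'^2)/\tw]^{1/2}$. The equations are
\begin{equation}
\phi''=(u-s\Gamma)\phi'+\frac{\mu\Gamma}{\phi},\qquad s'=-us,\qquad \Gamma'=\Gamma\Big(6-u-2s\Gamma-\frac{\mu\phi'}{\phi}\Big).
\end{equation}
This system is of class $C^1$ near the fixed point $(\phi_\infty,0,0,0)$, for any $\phi_\infty>0$. Its eigenvalues there are $0$, $u_0$, $-u_0$ and $6-u_0$. The last two are negative, so the stable manifold theorem gives a two-dimensional manifold of solutions tending to the fixed point, which is a graph over $(s,\Gamma)$. Its points with $s,\Gamma>0$ are admissible initial data. They lead to $\phi\to\phi_\infty$, $u\to u_0$ and $v,y\to0$, which is a BD vacuum state and not the Nariai solution. This completes the proof.

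\section{Perturbations in the scalar field representation}

The background is now any Nariai solution (\ref{fix}) with $\beta\neq0$, represented by the potential (\ref{pl}) or its exponential limit. All signs of $\epsilon$, $\tw$ and $\rho$ are allowed. We drop the asterisks and exclude the coasting case $v=2$.

\subsection{Perturbed equations}

Write $\varphi^I=(x,\phi)$ and $\ell_I=\partial_I\ln U$. Indices are moved with the field metric $G_{IJ}={\rm diag}(\tw,\epsilon e^{-x})$, whose nonzero Christoffel symbols are $\Gamma^x_{\phi\phi}=\epsilon e^{-x}/(2\tw)$ and $\Gamma^\phi_{x\phi}=-1/2$. On spatially flat slices of the EF, a Fourier mode $Q^I=\delta\varphi^I$ obeys the equation of Sasaki and Stewart \cite{ss}, whose derivation needs only that $G_{IJ}$ be nondegenerate:
\begin{multline}
\label{ss}
\delta\Big\{\varphi^{I\prime\prime}+\Gamma^I_{JL}\varphi^{J\prime}\varphi^{L\prime}+v\varphi^{I\prime}+\tH^{-2}G^{IJ}\partial_JU\Big\}+K^2Q^I\\
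+v\big(\varphi^{I\prime}\varphi_J'+\varphi^{I\prime}\ell_J+\ell^I\varphi_J'\big)Q^J=0 .
\end{multline}
Here $\delta$ varies the fields with $v$ and $\tH$ held fixed, and
\begin{equation}
K=\frac{k}{b|\tH|},\qquad K'=(2-v)K .
\end{equation}

We use the variables
\begin{equation}
A=\delta x,\qquad B=\delta\phi/\phi',\qquad S=A-uB .
\end{equation}
They have a direct meaning in the JF. On slices of constant $\phi$, $S$ is $\delta\Phi/\Phi$ and $-(B+S/2)$ is the curvature perturbation. Bounds on $A$ and $B$ therefore apply to both frames.

Let $\nu=-V_\phi\phi'/V$. The constancy of $u$, $y$ and $v$ implies $\phi''=u\phi'/2$, $V_{\phi\phi}\phi'/V_\phi=-\nu-u/2$ and
\begin{equation}
\label{bgid}
v(\tw u-2)=-\frac y2,\qquad v(y-\nu)=\frac{uy}{2},\qquad \nu=\tw u^2+y-2u .
\end{equation}
Also $\varphi_J'Q^J=\tw uA+yB$, $\ell_JQ^J=-2A-\nu B$, $\ell^x=-2/\tw$ and $\ell^\phi=-\nu\phi'/y$. The two components of (\ref{ss}) become
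\begin{align}
&A''+vA'+K^2A+\frac{y}{2\tw}(2B'-S)+v\Big(u-\frac2\tw\Big)\big[(\tw u-2)A+(y-\nu)B\big]=0,\\
&B''+vB'+K^2B-A'+\Big(v-\frac u2\Big)\big[A+(\nu+u)B\big]+\frac u2(\tw uA+yB)-v(2A+\nu B)=0 .
\end{align}
With (\ref{bgid}), they reduce to
\begin{align}
A''+vA'+K^2A+\frac y\tw B'-c_1S&=0,& c_1&=\frac{y(\tw u-1)}{2\tw},\label{A}\\
B''+vB'+K^2B-A'-c_2S&=0,& c_2&=v-\frac{u(\tw u-1)}{2}.\label{B}
\end{align}

We measure a mode by
\begin{equation}
\|Q\|^2=|A|^2+|B|^2+\frac{|A'|^2+|B'|^2}{1+K^2}.
\end{equation}
The solution is called \emph{stable} if there is a constant $C$, independent of $k>0$ and of the two times, such that $\|Q(t_2)\|\leq C\|Q(t_1)\|$ whenever $a(t_2)\geq a(t_1)$. The independence of $k$ is essential. It excludes gradient instabilities, and it allows the bound to be summed over the modes.

\subsection{Large scales}

At $K=0$ the coefficients are constant. For modes $e^{\lambda N}$, the identity $uc_1+yc_2/\tw=yv/\tw$ factorizes the determinant of (\ref{A},\ref{B}) as
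\begin{equation}
\label{char}
\lambda(\lambda+v)(\lambda^2+v\lambda+M^2),\qquad M^2=uc_2-c_1+\frac y\tw .
\end{equation}
Inserting (\ref{fix}) gives
\begin{equation}
\label{M}
M^2=\frac{3E}{2\tw^2(1-\alpha)},\qquad E=4+\omega(3-2\alpha+3\alpha^2).
\end{equation}
As a check, the Jacobian of the limit system of section 3 at $X_*$ has trace $-v$ and determinant $M^2$.

The $K=0$ evolution is bounded for increasing $N$ if and only if $v>0$ and $M^2>0$. In that case the zero root is simple and the others have negative real parts. If $v<0$ or $M^2<0$, there is a positive root. If $M^2=0$, the zero root is double. Since $c_1$ and $c_2$ cannot both vanish, the only constant modes are those with $S=0$, and so the second mode grows linearly.

Suppose $v>0$ and $M^2>0$, and fix any $K_1$. In the range $K\leq K_1$, the terms in $K^2$ are an integrable perturbation, with $\int K^2dN\leq K_1^2/(2|2-v|)$. Gronwall's inequality then bounds the evolution in this range by a constant independent of $k$.

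\subsection{Small scales}

We use the standard method of asymptotic diagonalization \cite{cl}. The terms $yB'/\tw$ and $-A'$ in (\ref{A},\ref{B}) define a constant matrix acting on $(A',B')$. Its eigenvalues are $\pm2i\theta$, where
\begin{equation}
\theta^2=\frac{y}{4\tw}=\frac{(1+\alpha)D}{(3+2\omega)^2(1-\alpha)^2}\neq0 .
\end{equation}
Let $F$ be the component of $(A,B)$ along one of its eigenvectors, and put $h=1\pm i\theta$ accordingly. Then $F''+(v+2h-2)F'+K^2F=O(\|Q\|)$. For $K\geq1$, the combinations $F_\pm=F\mp iF'/K$ satisfy
\begin{equation}
F_\pm'=\pm iKF_\pm-h(F_\pm-F_\mp)+O(\|Q\|/K).
\end{equation}
The change of variables $Y_\pm=F_\pm\mp ihF_\mp/(2K)$ removes the mixing term:
\begin{equation}
\label{Y}
Y_\pm'=(\pm iK-h)Y_\pm+O(\|Q\|/K).
\end{equation}
For $K\geq K_1$, with $K_1$ large, the Euclidean norm of the four amplitudes $Y$ is equivalent to $\|Q\|$. In this range $\int dN/K\leq1/(|2-v|K_1)$. As long as the mode remains there,
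\begin{equation}
\label{uv}
\|Q(N_2)\|\leq C\,e^{(|{\rm Im}\,\theta|-1)(N_2-N_1)}\|Q(N_1)\|,\qquad N_2\geq N_1,
\end{equation}
with $C$ independent of $k$.

The rates are attained. On any fixed interval the error term in (\ref{Y}) disappears as $k\to\infty$, and the amplitudes vary as $e^{-({\rm Re}\,h)N}$, with ${\rm Re}\,h=1\pm|{\rm Im}\,\theta|$.

\subsection{The stability region}

We can now combine the two regimes. If $N$ decreases while $a$ grows, an amplitude with ${\rm Re}\,h\geq1$ is amplified by an arbitrarily large factor for large $k$. So stability requires $d\ln a/dN=\beta/[\tw(1-\alpha)]>0$. In the same way, the limit $k\to\infty$ requires $\theta^2\geq-1$. By continuity on bounded intervals, the limit $k\to0$ requires $v>0$ and $M^2>0$.

Conversely, these conditions give a uniform bound in each regime. Since $K$ is monotonic, a mode crosses $K_1$ at most once. Stability is therefore equivalent to
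\begin{equation}
\label{crit}
\frac{\beta}{\tw(1-\alpha)}>0,\qquad \frac{D}{\tw(1-\alpha)}>0,\qquad \frac{E}{1-\alpha}>0,\qquad \theta^2\geq-1 .
\end{equation}

These inequalities can be solved. For $\alpha>1$, the second one and (\ref{ids}) force $\tw>0$. The first then gives $\omega>0$, which contradicts the third. For $\alpha<1$, the third implies $\tw>0$, because $3-2\alpha+3\alpha^2\geq8/3$. The first three conditions are then $\beta,D,E>0$. We use (\ref{ids}) and
\begin{equation}
E=D+4\alpha\tw,\qquad (1-\alpha)E=(3-2\alpha+3\alpha^2)\beta+(1+\alpha)q .
\end{equation}
For $1/3\leq\alpha<1$, the inequality $D>0$ implies the other two. For $\alpha<1/3$, the inequality $\beta>0$ implies $D>0$. It also implies $E>0$ if $\alpha>-1$, while for $\alpha<-1$ it follows from $E>0$. The condition on $\theta$ matters only for $\alpha<-1$. We have proved the following.

\medskip\noindent\textbf{Result 3.} \emph{Let $\alpha\neq\pm1$, $\tw\beta D\neq0$ and $v_*\neq2$. The field representation of the Nariai solution is stable if and only if one of the following holds:}
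\begin{align}
&\tfrac13\leq\alpha<1,&&\omega>\frac{6\alpha-4}{3(1-\alpha)^2};\\
&-1<\alpha<\tfrac13,&&\omega>-\frac{1}{1-\alpha};\\
&\alpha<-1,&&\omega>-\frac{4}{3-2\alpha+3\alpha^2}\quad\text{and}\quad|1+\alpha|D\leq(3+2\omega)^2(1-\alpha)^2 .
\end{align}

Tensor modes obey (\ref{A}) without its last two terms. The same estimates bound them throughout this region.

The bound also holds for the exact solutions (\ref{beta}) with $v_*\neq2$, from any time after the initial singularity. On these solutions the coefficients of the equations for $A$ and $B$, other than $K^2$, are smooth functions of $u$. By (\ref{fluid}), $u-u_*$ decays exponentially in $N$. The estimates of sections 4.2 and 4.3 thus acquire only integrable error terms, and $\ln K$ is eventually monotonic with a derivative bounded away from zero. On the remaining finite interval, the usual energy estimate is uniform in $k$.

\section{Analysis of the results}

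\subsection{The late universe}

On a Nariai solution the EF acceleration has the sign of $v-2$. By (\ref{back}), $\ddot a$ has the sign of $(v-2)(1-u/2)$. Stability requires $u<2$, so a stable solution accelerates in both frames or in neither. The disagreement between the frames pointed out in Ref.~\cite{afg} occurs only for unstable solutions.

For the attractor of Result 2, Eq.~(\ref{fp}) shows that $v_*>2$ means $j<2\tw/\kappa$. At $j=2\tw/\kappa$, the left side of (\ref{quad}) has the sign of $3\kappa^2-2\tw(2\kappa-1)$. If this is negative, the root lies below $2\tw/\kappa$. If it is positive, then $2\tw/\kappa<2$ and the root lies above. Hence all expanding solutions end in accelerated expansion when
\begin{equation}
\label{acc}
\omega>\frac{3(m+2)^2}{8(m+3)},
\end{equation}
and the attractor decelerates when the inequality is reversed.

We turn to the three equations of state singled out in Ref.~\cite{afg}.

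\begin{itemize}
\item $\alpha=0$ (pressureless matter). For $\omega>-1$, every potential satisfying (\ref{hyp}) with $m=6(1+\omega)$ drives all expanding solutions to the dust solution, and the power law representation is stable. The accelerated dust solutions lie in $-2<\omega<-1$, and all of them have a growing mode at large scales. For $\omega<-4/3$ this is because $M^2<0$. For $-4/3<\omega<-1$ it is the mode $e^{-vN}$, since $v>0$ and $N$ decreases as $a$ grows.

\item $\alpha\simeq-1$ (nearly constant vacuum energy). For fixed $m$ and large $\omega$, Eq.~(\ref{sel}) gives $1+\alpha\simeq m/(3\omega)$. At the large values of $\omega$ required by local tests, a potential of moderate slope therefore gives accelerated expansion for all expanding initial data. For $m\to0$, Eq.~(\ref{acc}) returns the condition $\omega>1/2$ of the constant potential.

\item $\alpha=-2$ (phantom matter). Here $E=4+19\omega$, and the condition on $\theta$ reads $36\omega^2+81\omega+65\geq0$, which always holds. Apart from the excluded value $\omega=2/15$, the solution is stable exactly for $\omega>-4/19$. Of the accelerated solutions listed in Ref.~\cite{afg}, those with $\omega>2/15$ are stable and those with $\omega<-1/3$ are not. For a deeper phantom the condition on $\theta$ can fail, as it does at $\alpha=-11$, $\omega=3/2$.
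\end{itemize}

Passing to the field can also create an instability. For $\omega<-3/2$ and $\alpha\leq1/3$, Eq.~(\ref{fluid}) shows that homogeneous perturbations of the fluid solution decay as $e^{-vN}$. In the field representation $M^2<0$, and there is a growing mode however large $|\omega|$ is.

\subsection{Behavior in the primordial universe}

Take $\omega>0$ and $-1<\alpha<1/3$. By (\ref{slopes}), the field is present from the initial singularity, where it starts down an inverse power potential. Its energy density diverges there, although $v$ and $y$ tend to zero.

Along the exact solution, $u$ moves monotonically from $\pm u_0$ to $u_*$. From (\ref{back}) and (\ref{fluid}), $\ddot a$ has the sign of $v(2-u_*)-2(2-u)$. This is a concave quadratic function of $u$, negative at $u=\pm u_0$ and equal to $(2-u_*)(v_*-2)$ at $u_*$. When (\ref{acc}) holds, each of the two branches therefore passes from deceleration to acceleration exactly once.

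\section{Conclusions}

The correspondence between fluids and scalar fields in BD cosmology extends well beyond the matching of power law solutions. The complete fluid solutions have explicit potentials. For $\omega\geq-4/3$, any potential satisfying (\ref{hyp}) drives every expanding flat universe to the fluid solution selected by (\ref{sel}), and this range of $\omega$ cannot be enlarged.

At linear order, the field representation is stable on all scales precisely in the region given by Result 3. This confirms the expectation of Ref.~\cite{afg} for a large set of negative pressure fluids, including phantom ones. It also rules out stable power law representations of the accelerated dust solutions and of all solutions with $\omega<-3/2$.

The global result concerns flat homogeneous and isotropic solutions, while inhomogeneities have been treated only at linear order. In the phantom case, classical linear stability says nothing about the quantum decay of the vacuum. The nonlinear inhomogeneous problem and the inclusion of ordinary matter remain open.

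\end{document}
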